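\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{A complete criterion for skew polynomial rings to have\\ locally Artinian injective hulls of simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be an automorphism of a commutative Noetherian ring $R$ and let $S=R[\theta;\alpha]$. We give a necessary and sufficient condition, with no further hypothesis on $R$ or $\alpha$, for $S$ to have property $(\diamond)$: the injective hull of every simple right $S$-module is locally Artinian. The property is detected by the primitive factors of $S$. A primitive $S$ has it exactly when $R$ is semilocal of dimension at most one and a form of Weierstrass preparation holds for linear difference operators. For affine algebras over an arbitrary field, it follows that $(\diamond)$ is equivalent to the finite dimensionality of all simple modules. We also treat localisations of affine algebras, complete local rings and H\'enon automorphisms, and we exhibit a Noetherian domain which has $(\diamond)$ on one side only.
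\end{abstract}

\section{Introduction}

Throughout, $R$ is a commutative Noetherian ring, $\alpha$ is an automorphism of $R$, and $S=R[\theta;\alpha]$, where $\theta r=\alpha(r)\theta$. A Noetherian ring has \emph{property $(\diamond)$} if every finitely generated essential extension of a simple right module is Artinian. Brown, Carvalho and Matczuk asked which rings $S$ have this property, and obtained partial answers in \cite{BCM1,BCM2,BCM3}. We give a criterion which covers every pair $(R,\alpha)$.

\subsection{When $S$ is primitive}

By \cite[Theorem 1.1]{BCM1}, a primitive $S$ has $(\diamond)$ if $R$ is Artinian. It does not have $(\diamond)$ if $R$ contains an uncountable field and has either dimension at least $2$ or uncountable spectrum. The general answer involves the solubility of linear difference equations. If $R$ is a domain with quotient field $K$, then $p=\sum c_i\theta^i\in K[\theta;\alpha]$ acts on $K$ by $p(y)=\sum c_i\alpha^i(y)$.

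\begin{definition}
Let $R$ be a domain with quotient field $K$. An element $w$ of $K[\theta;\alpha]$ is \emph{integral} if $wh$ is a monic element of $S$ for some $h\in K[\theta;\alpha]$. The pair $(R,\alpha)$ has \emph{property $(W)$} if every non-zero $p\in K[\theta;\alpha]$ has a factorisation in $K[\theta;\alpha]$ of the form
\[ p=uw,\qquad\text{with } u(K)=K \text{ and } w \text{ integral}. \]
\end{definition}

The letter $W$ refers to Weierstrass preparation. If $R$ is a field then $(W)$ always holds, with $u$ the leading coefficient of $p$. The \emph{period} of a prime ideal of $R$ is the length of its $\alpha$-orbit.

\begin{theorem}\label{A}
Suppose that $S$ is primitive. Let $Q$ be a minimal prime of $R$, of period $n$. Then $S$ has $(\diamond)$ if and only if $R$ is semilocal of Krull dimension at most $1$ and $(R/Q,\alpha^n)$ has $(W)$.
\end{theorem}

\subsection{When $S$ is arbitrary}

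Call a prime $Q$ of $R$ \emph{distinguished} if it has finite period $n$ and $(R/Q)[\theta^n;\alpha^n]$ is primitive. A theorem of Leroy and Matczuk, recalled in Proposition \ref{known}(a), expresses this in terms of $R$ and $\alpha$ alone.

\begin{theorem}\label{B}
The following are equivalent.
\begin{enumerate}
\item $S$ has $(\diamond)$.
\item Every primitive factor ring of $S$ has $(\diamond)$.
\item For each distinguished prime $Q$, of period $n$ say, $R/Q$ is semilocal of Krull dimension at most $1$ and $(R/Q,\alpha^n)$ has $(W)$.
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(a) was obtained in \cite[Corollary 3.5]{BCM1} under normality hypotheses on the ideals of $S$.

\subsection{When $R$ is affine}

For the rings of algebraic geometry, $(W)$ drops out of the criterion.

\begin{theorem}\label{C}
\begin{enumerate}
\item If $R$ is a Jacobson ring, then $S$ has $(\diamond)$ if and only if every simple $S$-module has finite length over $R$. In particular, if $R$ is affine over any field $k$ and $\alpha$ is $k$-linear, then $S$ has $(\diamond)$ if and only if all simple $S$-modules are finite dimensional over $k$.
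\item Let $R$ be a localisation of a finitely generated algebra over a subring fixed pointwise by $\alpha$. Then $S$ has $(\diamond)$ if and only if every distinguished prime is maximal. In particular, if $S$ is primitive, it has $(\diamond)$ if and only if $R$ is Artinian.
\end{enumerate}
\end{theorem}

Part (a) removes the uncountability of $k$ from \cite[Theorem 1.2]{BCM1}, and so answers \cite[Question 8.2]{BCM1}. We also decide the criterion for several other families. Among the results are the following.
\begin{itemize}
\item For complete local $R$, only the bound on the dimension matters (Corollary \ref{complete}).
\item Let $R=\C\{X\}$ be the ring of convergent power series, with $\alpha(X)=qX$ and $|q|\neq1$. Then $S$ has $(\diamond)$ on exactly one side (Theorem \ref{onesided}).
\item For $R=\C[x,y]$ and $\alpha$ a $\C$-algebra automorphism, $S$ has $(\diamond)$ if and only if $\alpha$ has finite order or is conjugate to a product of generalised H\'enon automorphisms (Corollary \ref{plane}). The proof answers \cite[Question 8.4]{BCM1}.
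\end{itemize}

\subsection{Historical background}

The study of $(\diamond)$ goes back to Matlis's theorem for commutative rings, and to work of Hall, Jategaonkar and Roseblade on group rings; see the survey \cite{Mu}. The work closest to ours consists of \cite{BCM1} and its two sequels.

The paper \cite{BCM2} considers discrete valuation rings $R$ with coefficient field $k$, and $k$-linear $\alpha$ of infinite order. It shows that $(\diamond)$ is then equivalent to a commutation rule between two classes of irreducible elements of $S$, and verifies this rule for $R=k[[X]]$. The paper \cite{BCM3} shows that $(\diamond)$ fails for a primitive domain $S$ if $R$ is one-dimensional, contains an uncountable field and has infinite spectrum. It also shows that $(\diamond)$ fails for $R=k[X]_{(X)}$ and $\alpha(X)=qX$, with $q$ not a root of unity. The result on $k[[X]]$ is a special case of Corollary \ref{complete}, and the two results just quoted from \cite{BCM3} are special cases of Theorems \ref{A} and \ref{C}(b).

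As in \cite{BCM2}, we study the one-dimensional case over a principal ideal localisation of $S$. The bounded and expanding modules of \S\ref{one} are lattice versions of the familiar slope conditions on difference modules. Other borrowed ideas are credited where they are used.

\subsection{Layout}

Section 2 collects known results and a reduction to stable primes. The bound on the dimension is proved in \S3, and dimension one is analysed in \S4. Theorems \ref{A} and \ref{B} are proved in \S5 and Theorem \ref{C} in \S6. Examples are in \S7, and \S8 records what remains open.

Modules are right modules unless we say otherwise, and $E_S(V)$ is the injective hull of $V$. Numbered references to \cite{BCM1} are to its arXiv version of May 2017.

\section{Preliminaries}

\subsection{Known results}

Put $S_n=R[\theta^n;\alpha^n]\subseteq S$ and $N_n(a)=a\alpha(a)\cdots\alpha^{n-1}(a)$.

\begin{proposition}\label{known}
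\begin{enumerate}
\item \cite[Theorem 3.10]{LM} Let $R$ be a domain. Then $S$ is primitive if and only if $\alpha$ has infinite order and $R$ has a \emph{special element}, that is, an element $a\neq0$ such that every non-zero $\alpha$-stable ideal contains some $N_n(a)$.
\item \cite[Proposition 2.2, Lemma 4.6]{BCM1} If $S$ has $(\diamond)$, so do $S_n$ and all factor rings of $S$.
\item \cite[Theorem 3.4 and its proof]{BCM1} Let $V$ be a simple $S$-module with annihilator $P\neq(P\cap R)S$. Then $E_S(V)$ is locally Artinian. Moreover, either $\theta\in P$ or $\alpha$ has finite order on $R/(P\cap R)$.
\item \cite[Proposition 3.2]{BCM1} If $Q$ is an $\alpha$-stable prime of $R$, then $QS$ has the Artin--Rees property. So a finitely generated essential extension of a module killed by $Q$ is killed by a power of $Q$.
\item \cite[Theorem 4]{FJ} A simple $S$-module has finite length over $S_n$.
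\end{enumerate}
\end{proposition}

\subsection{Passing to a power of $\alpha$}

\begin{lemma}\label{power}
Let $V$ be a simple $S$-module whose annihilator is $IS$, where $I=\Ann_R(V)$.
\begin{enumerate}
\item There are a distinguished prime $Q$, of period $n$, with $I=\bigcap_{i=0}^{n-1}\alpha^i(Q)$, and a simple $S_n$-submodule $V_0$ of $V$ with annihilator $QS_n$.
\item If $E_{S_n}(V_0)$ is locally Artinian, so is $E_S(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ act on $S_n$ through the coefficients.

(a) Since $\theta$ is normal and $\theta\notin IS$, it acts bijectively on $V$. By \cite[Lemma 2.3]{BCM1}, $I$ is the intersection of a finite orbit of primes, of length $n$ say. Their product kills $V$, so one of them, $Q$, kills a non-zero element. By Proposition \ref{known}(e), $\Ann_V(Q)$ contains a simple $S_n$-submodule $V_0$. Its annihilator $P_0$ contains $QS_n$.

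Now $V=\sum_{i<n}V_0\theta^i$, and $V_0\theta^i$ has annihilator $\alpha^{-i}(P_0)$. These annihilators intersect in $IS_n$, which lies in the prime ideal $QS_n$. Hence $\alpha^{-i}(P_0)\subseteq QS_n$ for some $i$ with $0\le i<n$. This gives $\alpha^{-i}(Q)\subseteq Q$, so $i=0$ and $P_0=QS_n$.

(b) Let $M$ be a finitely generated essential extension of $V$. Extend the inclusion of $V_0$ to an $S_n$-map $\pi:M\to E_{S_n}(V_0)$. As $M$ is finitely generated over $S_n$, the image $\pi(M)$ is Artinian. The map $m\mapsto\pi(m\theta^i)$ is semilinear for the automorphism $\alpha^{-i}$ of $S_n$. So, if $M_i$ is its kernel, $M/M_i$ is Artinian over $S_n$. The intersection $\bigcap_{i=0}^{n-1}M_i$ is an $S$-submodule which does not contain $V$, so it is zero. Thus $M$ is Artinian over $S_n$, and hence over $S$.
\end{proof}

\section{The dimension bound}

The simple module in the next proof is the one used in \cite{LM} and \cite[Proposition 4.3]{BCM1}. The new point is to use the quotient field as an essential extension of it. This removes the need for any hypothesis on cardinality.

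\begin{proposition}\label{dim}
Let $R$ be a domain. If $S$ is primitive and has $(\diamond)$, then $R$ is semilocal of Krull dimension at most $1$.
\end{proposition}

\begin{proof}
Let $a$ be a special element and $K$ the quotient field. Make $K$ an $S$-module by letting $R$ act by multiplication and setting $y\cdot\theta=\alpha^{-1}(y/a)$. Put
\[ V=1\cdot S=\sum_{n\ge0}v_nR,\qquad v_n=1\cdot\theta^n=\bigl(\alpha^{-1}(a)\cdots\alpha^{-n}(a)\bigr)^{-1}. \]
Let $N$ be a non-zero submodule of $K$. The ideal $N\cap R$ is non-zero. It is $\alpha$-stable, because $r\cdot a\theta=\alpha^{-1}(r)$ and $R$ is Noetherian. It therefore contains some $N_n(a)$, and then $1=N_n(a)\cdot\theta^n\in N$. So $V$ is simple and essential in $K$. Also $V\theta=V$, so $\theta$ acts bijectively on $K/V$.

Suppose that $\p$ is a height one prime with infinite orbit. Only finitely many height one primes contain $a$, so $\alpha^{-i}(a)\in\p$ for only finitely many $i$. Hence $V_\p=v_nR_\p\neq K$ for large $n$. Thus $\p$ is minimal in the support of the torsion $R$-module $K/V$, and so $\p=\Ann_R(m)$ for some $m\in K/V$. Then $\Ann_R(m\theta^i)=\alpha^{-i}(\p)$.

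If $m\theta^i\in m\theta^{i+1}S$, then $\alpha^{-i}(\p)$ contains a product of primes $\alpha^{-j}(\p)$ with $j>i$. This is impossible, as these are distinct primes of height one. So $mS$ is not Artinian. Its inverse image in $K$ is a finitely generated essential extension of $V$, contradicting $(\diamond)$.

Therefore every height one prime has finite orbit. The intersection of such an orbit contains some $N_n(a)$, so a member of the orbit contains $a$. It follows that $R$ has only finitely many height one primes. By prime avoidance and the principal ideal theorem, it has no prime of greater height.
\end{proof}

\section{The one-dimensional case}\label{one}

In this section $R$ is a semilocal domain of Krull dimension $1$, with Jacobson radical $J$ and quotient field $K$. Thus $\alpha(J)=J$, and every non-zero ideal contains a power of $J$. The ring $T=K[\theta^{\pm1};\alpha]$ is a principal ideal domain. It is the localisation of $S$ at the Ore set $\mathcal O=\{r\theta^i:0\ne r\in R,\ i\ge0\}$.

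\subsection{Difference modules}

A \emph{difference module} is a $T$-module of finite dimension over $K$; for example, $T/pT$ with $p\neq0$. Tensor products and spaces of $K$-linear maps are again difference modules, under
\[ (x\otimes y)\theta=x\theta\otimes y\theta,\qquad (f\theta)(x)=f(x\theta^{-1})\theta . \]
The dual of $M$ is $M^*=\Hom_K(M,K)$, where $\theta$ acts on $K$ as $\alpha^{-1}$. The usual canonical maps between these constructions are $T$-linear.

Put $H(M)=M/M(1-\theta)$. The functor $H$ preserves surjections. For difference modules $U,W$ and $0\ne p\in K[\theta;\alpha]$, we have
\begin{equation}\label{ext}
\Ext^1_T(W,U)\cong H(\Hom_K(W,U)),\qquad H(T/pT)\cong K/p(K).
\end{equation}
For the first isomorphism, note that any extension is $U\oplus W$ as a $K$-space, with $(x,y)\theta=(x\theta+f(y\theta),y\theta)$ for some $f\in\Hom_K(W,U)$. It splits exactly when $f=g-g\theta$ for some $g$. For the second, $H(T/pT)=T/(pT+T(1-\theta))$, and the left module $T/T(1-\theta)$ is $K$ with $\theta$ acting as $\alpha$.

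A \emph{lattice} in $M$ is a finitely generated $R$-submodule which spans $M$ over $K$. If $L$ and $L'$ are lattices, then $LJ^t\subseteq L'$ for some $t$. Each $L\theta^i$ is a lattice, and $L\theta^iJ=LJ\theta^i$. Write $\ell$ for length over $R$. For $0\neq b\in R$,
\begin{equation}\label{length}
\ell(L/Lb)=\dim_K(M)\,\ell(R/bR).
\end{equation}
To see this, take a free lattice $F\subseteq L$ and compute $\ell(L/Fb)$ in two ways, using $L/F\cong Lb/Fb$.

\subsection{Bounded and expanding modules}

\begin{definition}
A difference module is \emph{bounded} if it has a lattice $L$ with $L\theta\subseteq L$. It is \emph{expanding} if, for any two lattices $L$ and $L'$, we have $L\theta^{-n}\subseteq L'$ for all large $n$.
\end{definition}

\begin{lemma}\label{expanding}
For a difference module $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is expanding.
\item Every $S$-submodule of $M$ is a $T$-submodule.
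\item $M$ is locally Artinian over $S$.
\item There are a lattice $L$ and $m\ge1$ with $L\theta^{-1}\subseteq L$ and $L\theta^{-m}\subseteq LJ$.
\end{enumerate}
Expanding modules have finite length over $S$. They are closed under submodules, factors and extensions.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b) Let $N$ be an $S$-submodule. The finite dimensional space $NK$ is stable under $\theta$, so it is a $T$-submodule. Choose a lattice $L'$ of $M$ with $L'\cap NK\subseteq N$. If $x\in NK$, then $x\theta^{-n}\in L'\cap NK$ for large $n$, and so $x\in N$.

(b)$\Rightarrow$(c) The length of $M$ over $S$ is at most $\dim_KM$.

(c)$\Rightarrow$(d) Take a lattice $L_0$. The descending chain of submodules $L_0J^i\theta^iS$ stabilises. So some lattice $\Lambda=L_0J^i\theta^i$ satisfies $\Lambda\subseteq\sum_{j=1}^m\Lambda J\theta^j$ for some $m$. Put $L=\sum_{j=0}^{m-1}\Lambda\theta^j$. Then $\Lambda\theta^{-1}\subseteq LJ$, whence $L\theta^{-1}\subseteq L$. Consequently $\Lambda\theta^{-s}\subseteq LJ$ for all $s\ge1$, and $L\theta^{-m}\subseteq LJ$.

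(d)$\Rightarrow$(a) Given lattices $L_1$ and $L_2$, choose $t$ with $L_1J^t\subseteq L$, and choose $0\ne b\in J^t$. Then $L_1\theta^{-n}b\subseteq LJ^{\lfloor n/m\rfloor}\subseteq L_2b$ for large $n$.

The closure properties follow because the expanding modules are those of finite length over $S$.
\end{proof}

\begin{lemma}\label{bounded}
\begin{enumerate}
\item A difference module is bounded if and only if each of its elements is killed by a monic element of $S$. So bounded modules are closed under submodules, factors and extensions.
\item A non-zero $w\in K[\theta;\alpha]$ is integral if and only if $T/wT$ is bounded.
\item If $U$ is expanding, then $U^*$ is bounded. If also $B$ is bounded, then $\Hom_K(B,U)$ is expanding.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $L\theta\subseteq L$ and $xJ^t\subseteq L$. Then $x\theta^iJ^t\subseteq L$ for all $i\ge0$, so $xS\subseteq Lb^{-1}$ for $0\neq b\in J^t$. Thus $xS$ is finitely generated over $R$, and $x\theta^n\in\sum_{i<n}x\theta^iR$ for some $n$. Conversely, if the members of a basis are killed by monic elements, the $S$-submodule they generate is a lattice.

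(b) Let $e=1+wT$. If $w$ is integral, $e$ is killed by a monic element of $S$, so $eS$ is a lattice. If $T/wT$ is bounded, then (a) gives a monic $f\in S\cap wT$, and $f\theta^j\in wK[\theta;\alpha]$ for large $j$.

(c) Take $L\subseteq U$ as in Lemma \ref{expanding}(d). The lattice $\Hom_R(L,R)$ of $U^*$ is stable under $\theta$. Now let $\Gamma$ be a lattice in $B$ with $\Gamma\theta\subseteq\Gamma$, and put $\mathcal L=\Hom_R(\Gamma,L)$. Then $\mathcal L\theta^{-n}\subseteq\Hom_R(\Gamma,L\theta^{-n})$ for $n\geq0$. This lies in $\mathcal L$ for all $n\ge 0$. For $0\ne b\in J$ it lies in $\mathcal Lb$ when $n$ is large. So Lemma \ref{expanding}(d) holds for $\mathcal L$.
\end{proof}

\subsection{The criterion}

The argument with a chain of lattices in (a)$\Rightarrow$(b) below follows an idea of G\'erard and Levelt \cite{GL} for differential equations.

\begin{proposition}\label{key}
The following are equivalent.
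\begin{enumerate}
\item $E_S(V)$ is locally Artinian for every simple $S$-module $V$ with $VJ\theta\neq0$.
\item $H(M)=0$ for every difference module $M$ with no non-zero bounded submodule.
\item $(R,\alpha)$ has $(W)$.
\end{enumerate}
When these hold, every finitely generated essential extension of a module $V$ as in (a) is an expanding difference module.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b) Suppose that $H(M)\neq0$. We construct a non-zero bounded submodule of $M$. Fix $0\ne a\in J$ and $c\geq1$ with $J^c\subseteq aR$. Put $b=a^c$, and choose
\[ n>\dim_K(M)\,\ell(R/bR). \]
Let $U=T/(1-a\theta^n)T$, with canonical generator $e$, and let $\Lambda=\sum_{i=0}^{n-1}e\theta^iR$. Since $e\theta^{-n}=ea$, we have $\Lambda\theta^{-1}\subseteq\Lambda$ and $\Lambda\theta^{-n}=\sum_i e\theta^i\alpha^{-i}(a)R$. Hence $\Lambda J^c\subseteq\Lambda\theta^{-n}\subseteq\Lambda J$. So $U$ is expanding, and
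\begin{equation}\label{slow}
\Lambda\theta^ib\subseteq\Lambda\qquad(0\le i\le n).
\end{equation}

Put $W=M^*\otimes U$. The trace gives a surjection $\Hom_K(W,U)\cong M\otimes U^*\otimes U\to M$. By \eqref{ext}, there is therefore a non-split extension $0\to U\to X\to W\to0$. Choose a $T$-submodule $Y$ of $X$ maximal subject to $Y\cap U=0$. Then $X/Y$ is a proper essential extension of $U$ over $T$. It is also essential over $S$, as one sees by clearing denominators from $R$.

By Lemma \ref{expanding}, $U$ has finite length over $S$, and its simple $S$-submodules $V$ satisfy $VJ\theta=V$. So (a) shows that $X/Y$ is locally Artinian over $S$, and hence expanding. Thus $W'=X/(U+Y)$ is a non-zero expanding factor of $W$.

The surjection $M^*\otimes U\to W'$ corresponds by duality to a non-zero $T$-map $(W')^*\otimes U\to M$. Let $N$ be its image. By Lemma \ref{bounded}(c), $(W')^*$ has a lattice $\Gamma$ with $\Gamma\theta\subseteq\Gamma$. The image $L$ of $\Gamma\otimes_R\Lambda$ is a lattice in $N$. By \eqref{slow}, the lattices $L_j=\sum_{i=0}^jL\theta^i$ satisfy
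\[ L=L_0\subseteq L_1\subseteq\dots\subseteq L_n\subseteq Lb^{-1}. \]
But $\ell(Lb^{-1}/L)<n$ by \eqref{length}. So $L_j=L_{j+1}$ for some $j$. Then $L_j\theta\subseteq L_j$, and $N$ is bounded.

\medskip
(b)$\Rightarrow$(a) Let $V$ be simple with $VJ\theta\ne0$. Then $\theta$ acts bijectively on $V$. Also $VJ=V$ and $\Ann_V(J)=0$. As every non-zero ideal of $R$ contains a power of $J$, each non-zero element of $R$ acts bijectively. So $V$ is a simple $T$-module, and it is expanding by Lemma \ref{expanding}.

Let $M$ be a finitely generated essential extension of $V$. It has no $\mathcal O$-torsion, so it embeds in $X=M\otimes_ST$, which is an essential extension of $V$ over $T$. Since $T$ has zero socle, $X$ contains no copy of $T$. So $X$ is a difference module.

Let $U\supseteq V$ be the largest expanding submodule of $X$, and suppose that $U\neq X$. Choose a simple $T$-submodule $W=X'/U$ of $X/U$. By the maximality of $U$, the module $W$ is not expanding. Suppose that $B$ is a non-zero bounded submodule of $\Hom_K(W,U)$. Evaluation gives a non-zero, hence injective, $T$-map $W\to\Hom_K(B,U)$. By Lemma \ref{bounded}(c), $W$ is then expanding, which is false.

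So there is no such $B$, and (b) and \eqref{ext} give $\Ext^1_T(W,U)=0$. Then $X'\cong U\oplus W$, although $U$ is essential in $X'$. This contradiction shows that $X$ is expanding. By Lemma \ref{expanding}, $M$ is an expanding difference module, of finite length over $S$.

\medskip
(b)$\Rightarrow$(c) Let $0\ne p\in K[\theta;\alpha]$, and let $uT/pT$ be the largest bounded submodule of $T/pT$. We may take $u\in K[\theta;\alpha]$ with non-zero constant term. Then $p=uw$ with $w\in K[\theta;\alpha]$. Since $T/wT\cong uT/pT$, the element $w$ is integral by Lemma \ref{bounded}(b). By Lemma \ref{bounded}(a), $T/uT$ has no non-zero bounded submodule. So $u(K)=K$ by (b) and \eqref{ext}.

\medskip
(c)$\Rightarrow$(b) Let $M$ have no non-zero bounded submodule. A cyclic submodule of $M$ has the form $T/pT$ with $0\ne p\in K[\theta;\alpha]$. Write $p=uw$ as in $(W)$. The submodule $uT/pT\cong T/wT$ is bounded, so it is zero. Hence $H(T/pT)\cong K/u(K)=0$. Thus $1-\theta$ is surjective on every cyclic submodule, and so on $M$.
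\end{proof}

\begin{remark}\label{test}
If $(W)$ holds and $0\ne a\in J$, then $y\mapsto y-a\alpha(y)$ is surjective on $K$. Indeed, $T/(1-a\theta)T$ is one-dimensional and expanding, so it is not bounded, by Lemma \ref{expanding}(b). Now use Proposition \ref{key}(b) and \eqref{ext}.
\end{remark}

\section{Necessary and sufficient conditions}

We return to an arbitrary commutative Noetherian ring $R$.

\subsection{Lifting from a primitive factor}

\begin{proposition}\label{lift}
Let $Q$ be an $\alpha$-stable prime such that $\overline R=R/Q$ is semilocal of dimension at most $1$ and $(\overline R,\alpha)$ has $(W)$. If $V$ is a simple $S$-module with annihilator $QS$, then $E_S(V)$ is locally Artinian.
\end{proposition}

\begin{proof}
Let $M$ be a finitely generated essential extension of $V$, and put $M_j=\Ann_M(Q^j)$. By Proposition \ref{known}(d), $M=M_t$ for some $t$. For $m\in M_{j+1}$ let $f_m(x)=mx$. The map $m\mapsto f_m$ induces an $R$-linear embedding
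\begin{equation}\label{layer}
M_{j+1}/M_j\hookrightarrow\Hom_R(Q^j/Q^{j+1},M_1),\qquad\text{with}\quad f_{m\theta}(x)=f_m(\alpha(x))\theta .
\end{equation}
The module $M_1$ is a finitely generated essential extension of $V$ over $\overline S=\overline R[\theta;\alpha]$.

Suppose that $\overline R$ is a field. Then $M_1$ contains no copy of the principal ideal domain $\overline S$, so it is finite dimensional over $\overline R$. By \eqref{layer}, $M$ has finite length over $R$.

Otherwise $M_1$ is an expanding difference module over the quotient field $K$ of $\overline R$, by Proposition \ref{key}. Let $\theta$ act as $\alpha^{-1}$ on $B=(Q^j/Q^{j+1})\otimes_{\overline R}K$. The image of $Q^j/Q^{j+1}$ is a $\theta$-stable lattice, so $B$ is bounded. Now \eqref{layer} is an embedding of $S$-modules into $\Hom_K(B,M_1)$. This module has finite length over $S$, by Lemmas \ref{bounded}(c) and \ref{expanding}. Hence so has $M$.
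\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{B}]
Let $Q$ be a distinguished prime of period $n$. By Propositions \ref{dim} and \ref{key},
\begin{equation}\label{star}
\text{if $S_n/QS_n$ has $(\diamond)$, then $Q$ satisfies the conditions in (c).}
\end{equation}
With Proposition \ref{known}(b), this shows that (a) implies both (b) and (c).

Conversely, assume (b) or (c), and let $V$ be a simple $S$-module with annihilator $P$. By Proposition \ref{known}(c) we may suppose that $P=IS$, where $I=P\cap R$. Take $Q$, $n$ and $V_0$ as in Lemma \ref{power}. If (b) holds, then $S_n/IS_n$ and its factor $S_n/QS_n$ inherit $(\diamond)$ from $S/P$. So, by \eqref{star}, in either case $Q$ satisfies the conditions in (c). Proposition \ref{lift}, applied to $S_n$, shows that $E_{S_n}(V_0)$ is locally Artinian. By Lemma \ref{power}(b), so is $E_S(V)$.
\end{proof}

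\begin{proof}[Proof of Theorem \ref{A}]
Apply Lemma \ref{power}(a) to a faithful simple module. It shows that the minimal primes of $R$ form a single orbit and are distinguished. So the stated conditions are necessary, by Theorem \ref{B}. If they hold, every distinguished prime is either conjugate to $Q$ or maximal. Fields have $(W)$, so Theorem \ref{B}(c) is satisfied.
\end{proof}

\section{Property $(\diamond)$ when $R$ is affine or a localisation of an affine algebra}

\subsection{An insoluble difference equation}

Step 3 below is an argument of the kind used by Cantat, and by Bell, Rogalski and Sierra \cite{BRS}, to bound the number of invariant hypersurfaces. We also use the following theorem of Roquette \cite[Chapter 2, \S7]{La}: a normal domain which is finitely generated as a ring has finitely generated unit group and divisor class group.

\begin{lemma}\label{insoluble}
Let $\alpha$ be an automorphism of infinite order of a field $K$, and suppose that $K$ is finitely generated over the fixed field $C$. For every $a\in K^\times$, the map $y\mapsto y-a\alpha(y)$ is not surjective on $K$.
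\end{lemma}

\begin{proof}
\emph{Step 1: we may assume that $K$ is finitely generated over its prime field.} Write $K=C(z_1,\dots,z_r)$. Choose a finitely generated subfield $k_0$ of $C$ such that $K_0=k_0(z_1,\dots,z_r)$ contains $a$ and all $\alpha^{\pm1}(z_i)$. Then $\alpha$ restricts to an automorphism of $K_0$ of infinite order, with fixed field $C_0=C\cap K_0$.

The ring $D=K_0\otimes_{C_0}C$ has no non-zero proper $\alpha$-stable ideal. Indeed, take a shortest non-zero element $\sum x_i\otimes c_i$ of a stable ideal, with $x_1=1$. Applying $\alpha-1$ shows that all $x_i\in C_0$, so this element is a unit. Hence $D$ embeds in $K$, and $K$ is its quotient field.

Suppose that $y\in K$ and $y-a\alpha(y)=g\in K_0$. The non-zero ideal $\{d\in D:dy\in D\}$ is $\alpha$-stable, so $y\in D$. Applying a $C_0$-linear retraction $C\to C_0$ to $y$ gives a solution in $K_0$. So it suffices to prove the lemma for $K_0$.

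\medskip
\emph{Step 2: there are infinitely many good orbits of valuations.} Now $C$ is also a finitely generated field. The extension $K/C$ is not algebraic, since $\alpha$ has infinite order. Choose a finitely generated subring $A$ with quotient field $K$, containing field generators of $C$. By Roquette's theorem, after normalising and inverting an element, we may assume that $A$ is factorial and $A^\times$ is finitely generated.

Let $\mathcal X$ be the set of valuations of $K$ defined by the prime elements of $A$. The rings $A$ and $\alpha^{-1}(A)$ become equal after inverting one element in each. So the set
\[ \mathcal Y=\{v\in\mathcal X:\ v(a)\neq0,\ \text{or } v\alpha\notin\mathcal X,\ \text{or } v\alpha^{-1}\notin\mathcal X\} \]
is finite. Call an orbit $\{v\alpha^i:i\in\Z\}$ \emph{good} if it lies in $\mathcal X\setminus\mathcal Y$ and its members are trivial on $C$. An orbit which meets $\mathcal X$ but not $\mathcal Y$ lies in $\mathcal X$. It therefore suffices to show that the members of $\mathcal X$ which are trivial on $C$ lie in infinitely many orbits.

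For such a $v$, let $\delta(v)$ be the degree over $C$ of the algebraic closure of $C$ in the residue field of $v$. This is finite and constant on orbits. The ring $AC$ is a localisation of $A$, and is an affine $C$-algebra of positive dimension. Let $x$ be one of the variables in a Noether normalisation of it. If $\Phi\in C[t]$ is irreducible, then $\Phi(x)$ is a non-zero non-unit of $AC$. A prime factor of $\Phi(x)$ gives a valuation $v\in\mathcal X$, trivial on $C$, with $\delta(v)\ge\deg\Phi$. A finitely generated field has irreducible polynomials of arbitrarily large degree, so $\delta$ is unbounded, as required.

\medskip
\emph{Step 3: only finitely many good orbits are finite.} For a finite good orbit $O$, let $y_O$ be the product of the corresponding prime elements. Then $v(\alpha(y_O))=v(y_O)$ for all $v\in\mathcal X\setminus\mathcal Y$. So $\alpha(y_O)/y_O$ lies in the finitely generated group spanned by $A^\times$ and the prime elements belonging to $\mathcal Y$. If there were infinitely many such $O$, some product $\prod y_O^{e_O}$, with the $e_O$ not all zero, would be fixed by $\alpha$. It would then lie in $C$. But it has value $e_O$ at each $v\in O$, and these valuations are trivial on $C$. This is a contradiction.

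\medskip
\emph{Step 4.} Choose an infinite good orbit, with members $v_i=v\alpha^i$. Let $\pi$ be a prime element belonging to $v_0$, and suppose that $y-a\alpha(y)=\pi^{-1}$. We have $v_i(a\alpha(y))=v_{i+1}(y)$ for all $i$, and $v_i(\pi)=0$ for $i\neq0$. So, for $i\ne0$,
\[ v_i(y)<0\iff v_{i+1}(y)<0 . \]
Only finitely many of the $v_i(y)$ are negative, so none is. Then $v_0(\pi^{-1})\ge\min(v_0(y),v_1(y))\ge0$, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

If every distinguished prime is maximal, then $S$ has $(\diamond)$ by Theorem \ref{B}. This holds for any $R$.

(a) Suppose that all simple $S$-modules have finite length over $R$. Let $Q$ be distinguished, of period $n$, and let $V_0$ be a simple $S_n$-module with annihilator $QS_n$. Then $V_0\otimes_{S_n}S$ has finite length over $S_n$, hence over $S$, hence over $R$. It contains $V_0$, so $Q$ is maximal. Thus $S$ has $(\diamond)$.

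Conversely, suppose that $S$ has $(\diamond)$. A semilocal Jacobson domain is a field, so all distinguished primes are maximal, by Theorem \ref{B}. Let $V$ be a simple $S$-module with annihilator $P$. By Proposition \ref{known}(c) there are three cases.
\begin{itemize}
\item $P=(P\cap R)S$. The module $V_0$ of Lemma \ref{power} is finite dimensional over the field $R/Q$, and $V=\sum_{i<n}V_0\theta^i$.
\item $\theta\in P$. Then $V$ is a simple $R$-module.
\item $\alpha$ has finite order $n$ on $\overline R=R/(P\cap R)$. Then $V$ has finite length over the commutative polynomial ring $\overline R[\theta^n]$. By the Nullstellensatz for Jacobson rings, the simple modules of this ring have finite length over $R$.
\end{itemize}
In each case $V$ has finite length over $R$. For an affine $k$-algebra $R$, finite length is the same as finite dimension over $k$.

(b) Suppose that $S$ has $(\diamond)$ and that $Q$ is a non-maximal distinguished prime, of period $n$. Then $R/Q$ is semilocal of dimension $1$, and $(R/Q,\alpha^n)$ has $(W)$. The quotient field of $R/Q$ is finitely generated over the fixed field of $\alpha^n$, and $\alpha^n$ has infinite order on it. So Remark \ref{test} contradicts Lemma \ref{insoluble}. The last assertion follows because the minimal primes of $R$ are distinguished when $S$ is primitive. \qed

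\section{Examples and discussion}

\subsection{Formal and convergent power series}

The next lemma is a skew form of Weierstrass preparation. In the analytic case it is closely related to the Adams--Birkhoff--Guenther factorisation of $q$-difference operators; see \cite{Sa}.

\begin{lemma}\label{weier}
The pair $(R,\alpha)$ has $(W)$ in each of the following cases.
\begin{enumerate}
\item $R$ is a complete discrete valuation ring and $\alpha$ is arbitrary.
\item $R=\C\{X\}$ and $\alpha(f)(X)=f(qX)$, with $0<|q|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=XR$ be the maximal ideal and $v$ the valuation. For $0<r<1$, put $\|c\|_r=r^{v(c)}$ in case (a), and $\|\sum c_jX^j\|_r=\sum|c_j|r^j$ in case (b). The elements of finite norm form a Banach ring $R_r$, on which $\alpha$ does not increase norms. Each $c\in R$ lies in $R_r$ for small $r$. As $r\to0$ the norm $\|c\|_r$ does not increase, and it tends to $0$ if $c\in J$.

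Let $0\ne p\in K[\theta;\alpha]$. After multiplying on the left by a scalar, we may assume that $p=\sum c_i\theta^i\in S$, with $c_m=1$ and $c_i\in J$ for $i>m$. Let $\mathcal A$ be the Banach ring of skew power series $\sum_{i\ge0} b_i\theta^i$ for which the norm $\sum\|b_i\|_r\rho^i$ is finite. Choosing first $\rho$ large and then $r$ small, we can arrange that $p\in\mathcal A$ and $\|p-\theta^m\|\le\rho^m/3$.

Define $\tau(\sum b_i\theta^i)=\sum_{i\ge m}b_i\theta^{i-m}$. The additive map $g\mapsto\tau(gp)$ on $\mathcal A$ differs from the identity by a map of norm at most $1/3$. So it is bijective, and the solution of $\tau(hp)=1$ satisfies $\|h-1\|\le1/2$. Thus $h$ is a unit of $\mathcal A$, and $w=hp$ is a monic element of $S$ of degree $m$.

Divide in $R_r[\theta;\alpha]$ to get $p=uw+s$ with $\deg s<m$. Then $\tau((1-uh)p)=\tau(s)=0$. So $uh=1$ and $p=uw$. Reduction modulo $J$ shows that $u\in1+JS$.

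Finally, let $g\in K$, and choose $j$ with $X^jg\in R$. The operator $u'=X^juX^{-j}$ also lies in $1+JS$. For small $r$, we have $X^jg\in R_r$, and $u'-1$ acts on $R_r$ with norm less than $1$. So $u'(y)=X^jg$ for some $y\in R_r$, and then $u(X^{-j}y)=g$.
\end{proof}

\begin{corollary}\label{complete}
Let $R$ be a complete local ring. Then $S$ has $(\diamond)$ if and only if $\dim R/Q\le1$ for every distinguished prime $Q$.
\end{corollary}

\begin{proof}
By Theorem \ref{B}, it suffices to prove $(W)$ for a complete local domain of dimension $1$. Its normalisation is a complete discrete valuation ring, is a finite module over it, and is stable under $\alpha$. So the two rings have the same bounded difference modules. Now apply Lemma \ref{weier}(a) and Proposition \ref{key}.
\end{proof}

\begin{theorem}\label{onesided}
Let $R=\C\{X\}$ and $\alpha(f)(X)=f(qX)$, with $q\in\C^\times$. The Noetherian domain $S$ has $(\diamond)$ for right modules if and only if $|q|\le1$. It has $(\diamond)$ for left modules if and only if $|q|\ge1$.
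\end{theorem}

\begin{proof}
If $|q|\le1$, apply Lemma \ref{weier}(b) and Theorem \ref{B}. Let $|q|>1$. Then $S$ is primitive, with special element $X$. The only solution of $y-X\alpha(y)=1$ in $\C((X))$ is $\sum_{j\ge0}q^{j(j-1)/2}X^j$, which diverges. So $(W)$ fails by Remark \ref{test}, and $(\diamond)$ fails by Theorem \ref{A}. For left modules, use $S^{\mathrm{op}}\cong R[\theta;\alpha^{-1}]$.
\end{proof}

\subsection{Automorphisms with finite orbits}

\begin{proposition}\label{locfin}
Let $R$ be a semilocal domain of dimension $1$ in which every element has finite $\alpha$-orbit. Then $S$ has $(\diamond)$.
\end{proposition}

\begin{proof}
By Theorem \ref{B}, it is enough to check Proposition \ref{key}(b). Let $M$ have no non-zero bounded submodule, and let $m\in M$. Fix a basis of $M$. Choose $n$ such that the fixed field $F$ of $\alpha^n$ contains the coordinates of $m$ and the entries of the matrix of $\theta$. Then $\theta^n$ acts $F$-linearly on the $F$-span $M_0$ of the basis. An element killed by $1-\theta^n$ generates a bounded submodule, so $1-\theta^n$ is injective on $M_0$, and hence bijective. Thus $m\in M(1-\theta^n)\subseteq M(1-\theta)$.
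\end{proof}

For example, let $\alpha$ act on $\overline{\mathbb F}_2[t]$ by squaring the coefficients. For any $r\geq1$, choose an orbit of $r$ maximal ideals, and let $R$ be the localisation at the complement of their union. Then $S$ is primitive and has $(\diamond)$, while $R$ is a countable domain with exactly $r$ maximal ideals. So ``semilocal'' cannot be replaced by ``local'' in Theorem \ref{A}, even for domains. The example also shows that the subring in Theorem \ref{C}(b) must be fixed pointwise.

\subsection{H\'enon automorphisms}

A \emph{generalised H\'enon automorphism} of $k[x,y]$ has the form $x\mapsto y$, $y\mapsto\lambda x+\beta(y)$, with $\lambda\in k^\times$ and $\deg\beta\ge2$. The dynamical ingredients of the next proof are not new. The absence of periodic curves is classical. Producing periodic points modulo a prime and then lifting them is the method of Hrushovski and Fakhruddin \cite{Fa}, which Xie \cite{Xi} has carried out for much more general maps. The elementary way of finding these points over a finite field comes from Borisov and Sapir \cite{BS}. We give a direct proof of what is needed here.

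\begin{theorem}\label{henon}
Let $k$ be any field, $R=k[x,y]$, and $\alpha$ a non-empty product of generalised H\'enon automorphisms. Then $S$ is not primitive, all its simple modules are finite dimensional, and it has $(\diamond)$.
\end{theorem}

\begin{proof}
By Theorems \ref{B} and \ref{C}(a), it suffices to show that no prime is distinguished. A maximal ideal is not distinguished, since its residue field is finite over $k$. If $\alpha$ has $m$ factors, there are elements $x_i\in R$, for $i\in\Z$, with
\[ x_0=x,\quad x_1=y,\quad x_{i+1}=\lambda_ix_{i-1}+\beta_i(x_i),\quad \alpha(x_i)=x_{i+m}. \]
Here $(\lambda_i,\beta_i)$ depends only on $i$ modulo $m$, and $d_i=\deg\beta_i\ge2$.

Suppose that a height one prime $Q$ has finite period $n$. The curve $\operatorname{Spec}(R/Q)$ has a finite non-empty set of places at infinity, and $\alpha^n$ permutes them. So $v(x_i)$ takes finitely many values, as $v$ runs over these places and $i$ over $\Z$. The least value $\mu$ is negative. If $v(x_i)=\mu$, then
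\[ d_i\mu=v(\beta_i(x_i))=v(x_{i+1}-\lambda_ix_{i-1})\ge\mu, \]
a contradiction.

It remains to show that no $0\neq a\in R$ is special. Let $A$ be the subring of $k$ generated by the $\lambda_i$, the non-zero coefficients of $a$ and of the $\beta_i$, and the inverses of all these elements. Let $\mathbb F$ be the residue field of a maximal ideal of $A$; it is finite. Take a power $s$ of $|\mathbb F|$ exceeding the degrees of $a$, $\alpha(x)$ and $\alpha(y)$.

The algebra $\mathbb F[x,y]/(x^s-\alpha(x),\,y^s-\alpha(y))$ has basis $\{x^iy^j:0\le i,j<s\}$, so the image of $a$ in it is non-zero. It is reduced, because the Jacobian of its two relations is that of $\alpha$, a non-zero constant. Hence there is a homomorphism $\chi:A[x,y]\to\overline{\mathbb F}$ with $\chi(a)\ne0$ and $\chi(\alpha(f))=\chi(f)^s$ for all $f$. Choose $n\geq1$ with $\chi\alpha^n=\chi$. Then $\chi$ factors through
\[ B=\frac{A[x,y]}{(\alpha^n(x)-x,\ \alpha^n(y)-y)}\cong\frac{A[z_i:i\in\Z/nm\Z]}{(\beta_i(z_i)+\lambda_iz_{i-1}-z_{i+1}:i\in\Z/nm\Z)}. \]
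Since $\chi(N_n(a))\neq0$, the element $N_n(a)$ is not nilpotent in $B$.

The relations on the right have pairwise coprime leading monomials $z_i^{d_i}$, with unit coefficients. So $B$ is a free $A$-module of finite rank. It therefore embeds in $B\otimes_Ak=R/I$, where $I$ is the non-zero $\alpha$-stable ideal generated by all $\alpha^n(f)-f$. Modulo $I$ we have $N_{nj}(a)\equiv N_n(a)^j\not\equiv0$ for every $j\geq1$. So $I$ contains no $N_j(a)$, and $a$ is not special.
\end{proof}

\begin{corollary}\label{plane}
Let $\alpha$ be a $\C$-algebra automorphism of $R=\C[x,y]$. Then $S$ has $(\diamond)$ if and only if $\alpha$ has finite order or is conjugate to a non-empty product of generalised H\'enon automorphisms.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.6]{FM}, $\alpha$ is conjugate either to such a product or to a triangular automorphism. In the triangular case, $(\diamond)$ holds if and only if $\alpha$ has finite order, by \cite[Theorem 7.4(a)]{BCM1}. The other case is Theorem \ref{henon}.
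\end{proof}

\section{Questions}

Theorem \ref{B} takes the set of distinguished primes as given. Finding this set for a particular automorphism of an affine variety is a problem in algebraic dynamics, which we have solved here only in special cases. In particular, we do not settle \cite[Question 8.3]{BCM1}, which asks for a practical test for the finite dimensionality of all simple modules. The following version is close to a question of Bell and Ghioca \cite{BG}, who treat Laurent polynomial rings in characteristic $0$.

\begin{question}
Let $R$ be affine over a field $k$ and let $\alpha$ be $k$-linear. Suppose that the periodic closed points are dense in every periodic subvariety of $\operatorname{Spec}(R)$. Must $S$ have $(\diamond)$?
\end{question}

Property $(W)$ implies that every irreducible element of $K[\theta;\alpha]$ is integral or acts surjectively on $K$.

\begin{question}
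Does the converse hold when $R$ is a semilocal domain of dimension $1$?
\end{question}

\end{document}
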